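\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{\bf A short proof of the formula for bipartite Tur\'an numbers of large even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:} Write $ex(m,n,H)$ for the largest size
of an $H$-free bipartite graph whose parts have $m$ and $n$ vertices.
Li and Ning proved that $ex(m,n,C_{2t})=(t-1)n+m-t+1$ whenever
$n\geq m\geq t\geq \frac{m}{2}+1$, and that one more edge forces
cycles of all even lengths from $4$ to $2t$. We give a short proof of
both statements. It needs neither their bipartite version of Bondy's
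theorem nor the theorems of Jackson and of Entringer and Schmeichel.
The only results used without proof are the classical theorems of
K\H{o}nig, of Menger, and of Moon and Moser.
\end{minipage}
\end{center}

\section{Introduction}
All graphs in this paper are finite and simple. Conditions that force
long cycles in bipartite graphs have been studied since the work of
Moon and Moser \cite{MM63}. Jackson found the number of edges that
forces a cycle of at least a given length. In the range that concerns
us, his result is as follows.

\begin{thm}[Jackson \cite{J85}]\label{Thm-Jackson}
A bipartite graph with parts of sizes $m\leq n$, where
$t\leq m\leq 2t-2$, and with more than $(t-1)(n-1)+m$ edges has a
cycle of length at least $2t$.
\end{thm}

To ask for length exactly $2t$ is to ask for the \emph{bipartite
Tur\'an number} $ex(m,n,C_{2t})$, the largest size of a $C_{2t}$-free
bipartite graph with parts of sizes $m$ and $n$. Gy\H{o}ri \cite{G97}
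conjectured that Jackson's expression is an upper bound for this number
when $n\geq m^2$ and $m\geq t\geq 3$. Counterexamples with
$t\leq\frac{m+1}{2}$ were given by Balbuena, Garc\'{i}a-V\'{a}zquez,
Marcote and Valenzuela \cite{BGMV07}. On the positive side, Adamus
\cite{A09} obtained all even lengths up to $2t$ when $m$ is large
compared with $(m-t)^2$, and conjectured that $m\leq 2t-2$ is enough.
Li and Ning settled this conjecture, and with it the remaining range of
Gy\H{o}ri's.

\begin{thm}[Li and Ning \cite{LN21}]\label{Thm-general}
Let $m,n,t$ be positive integers with $m\leq n$ and $m\leq 2t-2$, and
let $G=(X,Y;E)$ be a bipartite graph with $|X|=m$ and $|Y|=n$. If
$$e(G)>(t-1)(n-1)+m,$$
then $G$ contains $C_{2\ell}$ for every $\ell$ with $2\leq\ell\leq t$.
\end{thm}

This is \cite[Theorem 1.4]{LN21} with $k=m-t$. We need not assume
$m\geq t$, because for $m\leq t-1$ even $K_{m,n}$ has only
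$m(n-1)+m\leq(t-1)(n-1)+m$ edges.

For $m\geq t$, add $m-t+1$ vertices to the part of size $t-1$ in
$K_{t-1,n}$, and give each of them one neighbor in the other part. The
new vertices lie on no cycle, so this graph is $C_{2t}$-free. It has
$(t-1)(n-1)+m$ edges, and hence Theorem \ref{Thm-general} yields the
exact formula.

\begin{cor}[Li and Ning \cite{LN21}]
If $n\geq m\geq t\geq\frac{m}{2}+1$ are positive integers, then
$$ex(m,n,C_{2t})=(t-1)n+m-t+1.$$
\end{cor}

When the parts have equal size, the lengths continue up to the
circumference.

\begin{thm}[Li and Ning \cite{LN21}]\label{Thm-balanced}
Let $G$ be a balanced bipartite graph of order $2n$, where
$t\leq n\leq 2t-2$. If $e(G)>(t-1)(n-1)+n$, then the circumference of
$G$ is at least $2t$, and $G$ has cycles of all even lengths from $4$
to its circumference.
\end{thm}

The purpose of this paper is to give a short proof of Theorems
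\ref{Thm-general} and \ref{Thm-balanced}. The original proof rests on a
sharp bound for the number of edges with an end outside a longest cycle
\cite[Theorem 1.7]{LN21}, a bipartite version of a theorem of Bondy
\cite{B71}. That bound takes four new lemmas and a long case analysis,
and the whole argument quotes seven earlier results, among them Theorem
\ref{Thm-Jackson} and a theorem of Entringer and Schmeichel \cite{ES88}.
We neither use nor reprove the bound, and we assume none of these seven
results. Our main tool is the following statement.

\begin{thm}\label{Thm-lengths}
Let $G$ be a balanced bipartite graph of order $2n$ that has a cycle of
length at least $n$. If $e(G)>\frac{n(n+1)}{2}$, then $G$ has cycles of
all even lengths from $4$ to its circumference.
\end{thm}

The statement itself is not new. It is implicit in
\cite[Section 3]{LN21}, and Yan and Peng \cite[Section 3.2]{YP} give a
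version with a smaller threshold. Both derive it from the Bondy-type
bound. We prove it directly, by observing that in a smallest
counterexample the vertices outside a longest cycle span a second
cycle, and that few edges can join the two cycles. The other main
simplification is Lemma \ref{Lem-path}, where a maximum matching
supplies a maximal path with ends in different parts. This does the job
of the disjoint path pairs in \cite[Lemmas 2.1--2.3]{LN21}. From
\cite{LN21} we keep the reduction to balanced graphs, the deletion of
one vertex from each part, and the plan of finding a long cycle before
the shorter ones.

We fix some notation. A bipartite graph $G=(X,Y;E)$ is \emph{balanced}
if $|X|=|Y|$, and its \emph{circumference} is the length of a longest
cycle. For a subgraph $H$, we write $G-H$ for $G-V(H)$, $G[H]$ for the
subgraph induced by $V(H)$, and $d_H(v)$ for the number of neighbors of
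$v$ in $V(H)$. The number of edges between disjoint subgraphs $H$ and
$H'$ is $e(H,H')$. As in \cite{LN21}, $\rho_G(Z)=e(G)-e(G-Z)$ counts
the edges that meet a vertex set $Z$. Note that
$\rho_G(\{x,y\})\leq d(x)+d(y)$.

Section 2 contains the proof of Theorem \ref{Thm-lengths}, with the
preparation in Subsection 2.1 and the argument in Subsection 2.2.
Theorems \ref{Thm-general} and \ref{Thm-balanced} are proved in
Section 3.

\section{Proof of Theorem \ref{Thm-lengths}}
\subsection{Preliminaries for proving Theorem \ref{Thm-lengths}}
A missing cycle length limits the number of edges at any longer cycle.
The pairing of chords in part (2) below goes back to Bondy \cite{B71p}
and, for bipartite graphs, to Schmeichel and Mitchem \cite{SM82}.

\begin{lem}\label{Lem-chords}
Let $G$ be a $C_{2\ell}$-free bipartite graph and $C$ a cycle of length
$2c$ in $G$, where $2\leq\ell\leq c$. Then\\
(1) $d_C(v)\leq\frac{c}{2}$ for every vertex $v$ of $G-C$; and\\
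(2) $e(G[C])\leq\frac{c(c+1)}{2}$.
\end{lem}

\begin{proof}
Write $C=x_1y_1x_2y_2\cdots x_cy_cx_1$.

(1) Say $v$ is in the same part as the vertices $y_i$. If $v$ were
adjacent to both $x_i$ and $x_{i+\ell-1}$ (indices modulo $c$), it
would form a $C_{2\ell}$ with the arc from $x_i$ to $x_{i+\ell-1}$. So
$\{i:vx_i\in E(G)\}$ is disjoint from its shift by $\ell-1$, and has at
most $c/2$ elements.

(2) Match $i\in\{1,\ldots,c-1\}$ with the $j\in\{2,\ldots,c\}$ for
which $j\equiv i+\ell-1\pmod{c-1}$. This is a bijection. The edges
$x_1y_i$ and $x_jy_c$ cannot both be present, for otherwise $G$ would
contain the following cycle of length $2\ell$:
$$\begin{array}{ll}
x_1\,y_ix_{i+1}\cdots x_j\,y_c\,x_1, & \mbox{if } j=i+\ell-1;\\[2pt]
x_1y_1\cdots x_j\,y_cx_c\cdots y_i\,x_1, & \mbox{if } j=i+\ell-c.
\end{array}$$
Counting the edge $x_1y_c$ at both of its ends, we get
$d_C(x_1)+d_C(y_c)\leq(c-1)+2=c+1$. The same bound holds for the ends
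of every edge of $C$. Summing over a perfect matching of $C$ gives
$2e(G[C])\leq c(c+1)$.
\end{proof}

We also use the bipartite form of Ore's theorem.

\begin{theoremA}[Moon and Moser \cite{MM63}]\label{Thm-MM}
A bipartite graph $(X,Y;E)$ with $|X|=|Y|=s\geq 2$ is hamiltonian if
$d(x)+d(y)\geq s+1$ for all nonadjacent $x\in X$ and $y\in Y$.
\end{theoremA}

\subsection{Proof of Theorem \ref{Thm-lengths}}
Let $G=(X,Y;E)$ be a counterexample with $n$ minimum. Let $C$ be a
longest cycle, of length $2c\geq n$, and choose $\ell$ with
$2\leq\ell\leq c$ such that $G$ is $C_{2\ell}$-free. The graph $H=G-C$
has $s=n-c\leq c$ vertices in each part, and $s\geq 1$ by Lemma
\ref{Lem-chords}(2).

\begin{claim}\label{Claim-ham}
$H$ has a Hamilton cycle $C'$.
\end{claim}

\begin{proof}
Let $x\in X$ and $y\in Y$ be vertices of $H$. The cycle $C$ is still a
longest cycle of $G-\{x,y\}$, so this graph has at most
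$\frac{n(n-1)}{2}$ edges by minimality. Hence
$\rho_G(\{x,y\})\geq n+1$. By Lemma \ref{Lem-chords}(1), at most $c$ of
these edges go to $C$, and so
$$d_H(x)+d_H(y)\geq\rho_H(\{x,y\})\geq s+1.$$
In particular $H$ has at least two edges. Thus $s\geq 2$, and Theorem
\ref{Thm-MM} applies.
\end{proof}

\begin{claim}\label{Claim-cross}
$d_C(x)+d_C(y)\leq c-\frac{s}{2}$ for every edge $xy$ of $C'$.
\end{claim}

\begin{proof}
Put $q=d_C(x)+d_C(y)$. If $x$ or $y$ has no neighbor on $C$, then
$q\leq\frac{c}{2}\leq c-\frac{s}{2}$ by Lemma \ref{Lem-chords}(1).

Otherwise the neighbors of $x$ and $y$ cut $C$ into $q$ arcs, and at
least two of these arcs join a neighbor of $x$ to a neighbor of $y$.
Any such arc can be replaced by a path of length $2s+1$ through
$C'-xy$, so it has length at least $2s+1$ by the choice of $C$. Every
other arc has both ends in one part, so it has length at least $2$.
Therefore $2c\geq 2(2s+1)+2(q-2)$, that is,
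$q\leq c-2s+1\leq c-\frac{s}{2}$.
\end{proof}

Sum Claim \ref{Claim-cross} over a perfect matching of $C'$, and use
Lemma \ref{Lem-chords}(2) and $e(H)\leq s^2$. We obtain
\begin{align*}
e(G)&=e(G[C])+e(C,H)+e(H)\\
&\leq\frac{c(c+1)}{2}+s\Big(c-\frac{s}{2}\Big)+s^2
=\frac{n^2+c}{2}\leq\frac{n(n+1)}{2},
\end{align*}
contrary to the hypothesis. \qed

\section{Proofs of Theorems \ref{Thm-general} and \ref{Thm-balanced}}
The outline is as follows. A smallest counterexample to Theorem
\ref{Thm-general} is balanced and 2-connected, and any two vertices in
different parts have degree sum at least $t+1$. The two lemmas below
then give a cycle of length at least $2t$, and Theorem
\ref{Thm-lengths} gives all the shorter even lengths. We use two
textbook theorems (see \cite{D17}).

\begin{theoremA}[K\H{o}nig]\label{Thm-Konig}
If $M$ is a maximum matching of a bipartite graph, then some set of
$|M|$ vertices meets every edge of the graph.
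\end{theoremA}

\begin{theoremA}[Menger]\label{Thm-Menger}
Let $U$ and $W$ be vertex sets in a graph. If no single vertex meets
all paths from $U$ to $W$, then there are two vertex-disjoint paths
from $U$ to $W$.
\end{theoremA}

\begin{lem}\label{Lem-path}
Let $G=(X,Y;E)$ be a 2-connected balanced bipartite graph that is not
hamiltonian. Then $G$ has a path $P=v_1v_2\cdots v_r$ from a vertex
$x=v_1\in X$ to a vertex $y=v_r\in Y$ such that\\
(i) $N(x)\cup N(y)\subseteq V(P)$; and\\
(ii) there is no index $h$ with $v_h\in N(y)$ and $v_{h+1}\in N(x)$.
\end{lem}

\begin{proof}
Fix a maximum matching $M$, and write $z'$ for the partner of a matched
vertex $z$. Call a path \emph{full} if its vertex set is a union of
edges of $M$. A full path has even order, so its ends lie in different
parts. Moreover, if a matched vertex $z$ is off a full path, then so
is $z'$.

\smallskip
\noindent{\bf Case 1.} $M$ is perfect.

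Let $P$ be a longest full path. If an end of $P$ had a neighbor $z$ off
$P$, we could append $zz'$. So (i) holds, and $r\geq 4$ since
$d(x)\geq 2$. If (ii) fails, then
$v_1\cdots v_h\,v_r\cdots v_{h+1}\,v_1$ is a cycle on $V(P)$. As $G$ is
connected and not hamiltonian, some vertex $z$ off this cycle has a
neighbor on it. Starting with $z'z$ and then going around the cycle
gives a longer full path, a contradiction.

\smallskip
\noindent{\bf Case 2.} $M$ is not perfect.

By Theorem \ref{Thm-Konig}, there are $A\subseteq X$ and $B\subseteq Y$
with $|A|+|B|=|M|<|X|$ such that no edge joins $X\setminus A$ to
$Y\setminus B$. Since $|A\cup B|=|M|$, the matching $M$ matches $A$
into $Y\setminus B$ and $B$ into $X\setminus A$. The sets
$S=A\cup(Y\setminus B)$ and $T=B\cup(X\setminus A)$ are nonempty and
partition $V(G)$. So some edge joins them, and its ends must be
vertices $a\in A$ and $b\in B$.

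Let $P_S$ be a longest full path in $G[S]$ starting at $a$; the edge
$aa'$ shows that there is one. It ends at a vertex $y\in Y\setminus B$.
Each neighbor $z$ of $y$ lies in $A$ and has $z'\in S$, so $z$ is on
$P_S$, as otherwise we could append $zz'$. In the same way, $G[T]$
contains a path $P_T$ from $b$ to a vertex $x\in X\setminus A$ with
$N(x)\subseteq V(P_T)$. Join $P_T$ and $P_S$ by the edge $ba$ to form
$P$. All neighbors of $x$ and $y$ lie on $P$, and those of $x$ precede
those of $y$. This gives (i) and (ii).
\end{proof}

The next lemma is essentially due to Jackson \cite[Lemma 5]{J85}, and
the method is the standard one for long cycles in 2-connected graphs.
We include the proof, with Menger's theorem providing the connecting
paths.

\begin{lem}\label{Lem-cycle}
If a 2-connected bipartite graph $G=(X,Y;E)$ has a path $P$ as in Lemma
\ref{Lem-path}, then it has a cycle of length at least
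$2(d(x)+d(y)-1)$.
\end{lem}

\begin{proof}
By (ii) with $h=1$, the vertices $x$ and $y$ are nonadjacent. Let $v_i$
be the last neighbor of $x$ on $P$ and $v_j$ the first neighbor of $y$.
They lie in different parts, so $i\neq j$.

\smallskip
\noindent{\bf Case 1.} $j<i$.

Choose $g<h$ with $v_g\in N(y)$ and $v_h\in N(x)$ so that $h-g$ is
minimum. No vertex strictly between $v_g$ and $v_h$ is adjacent to $x$
or $y$. Hence the cycle $v_1\cdots v_g\,v_r\cdots v_h\,v_1$ contains
$N(x)$, and it contains the successor on $P$ of every neighbor of $y$
other than $v_g$. These vertices all lie in $Y$, and by (ii) there are
$d(x)+d(y)-1$ of them. So the cycle is long enough.

\smallskip
\noindent{\bf Case 2.} $i<j$.

Put $L=\{v_1,\ldots,v_i\}$ and $R=\{v_j,\ldots,v_r\}$. Contract
$L\setminus\{v_i\}$ to a vertex $x^*$ and $R\setminus\{v_j\}$ to a
vertex $y^*$. No single vertex meets all paths from $\{x^*,v_i\}$ to
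$\{v_j,y^*\}$. Indeed, the path $v_i\cdots v_j$ avoids $x^*$ and $y^*$,
and deleting any other vertex leaves $x^*$ connected to $y^*$, because
$G$ is 2-connected. Theorem \ref{Thm-Menger} gives two disjoint paths
between these two pairs. In $G$ they become two disjoint paths that
link $\{v_g,v_i\}$ to $\{v_j,v_h\}$, for some $g<i$ and $h>j$, and have
no inner vertex in $L\cup R$.

Let $v_f$ be the first neighbor of $x$ after $v_g$. The path
$v_gv_{g-1}\cdots v_1\,v_fv_{f+1}\cdots v_i$ joins $v_g$ to $v_i$
inside $L$. It contains $N(x)\subseteq Y$, so it has at least
$2d(x)-1$ vertices. Symmetrically, a path with at least $2d(y)-1$
vertices joins $v_j$ to $v_h$ inside $R$. The four paths together form
a cycle of length at least $2d(x)+2d(y)-2$.
\end{proof}

We can now prove the main theorem.

\medskip
\noindent{\bf Proof of Theorem \ref{Thm-general}.}
Fix $t\geq 2$, and let $G$ be a counterexample of minimum order. A
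cycle length missing from $G$ is missing from all its subgraphs. So
every subgraph $G'$ of smaller order, with parts of sizes
$1\leq m'\leq n'$, satisfies
\begin{equation}\label{Eq-min}
e(G')\leq(t-1)(n'-1)+m'.
\end{equation}

\begin{claim}
$m=n$.
\end{claim}

\begin{proof}
Suppose $n>m$, and let $y$ have minimum degree in $Y$. By
(\ref{Eq-min}) we have $e(G-y)\leq(t-1)(n-2)+m$, and so $d(y)\geq t$.
But then $e(G-y)\geq t(n-1)>(t-1)(n-2)+m$, a contradiction.
\end{proof}

The edge condition forces $m\geq t$, as noted in the introduction. Thus
$t\leq n\leq 2t-2$ and
\begin{equation}\label{Eq-dense}
e(G)>(t-1)(n-1)+n\geq\frac{n(n+1)}{2}.
\end{equation}
Let $Z$ be a nonempty set with $p$ vertices in one part and $q$ in the
other, where $0\leq p\leq q<n$. By (\ref{Eq-min}) we have
$e(G-Z)\leq(t-1)(n-p-1)+n-q$, and so
\begin{equation}\label{Eq-rho}
\rho_G(Z)>(t-1)p+q.
\end{equation}
Taking $p=q=1$ shows that $d(x)+d(y)\geq t+1$ for all $x\in X$ and
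$y\in Y$.

\begin{claim}
$G$ is 2-connected.
\end{claim}

\begin{proof}
Otherwise $G-v$ is disconnected for some vertex $v$, and by symmetry we
may take $v\in X$. Split $V(G-v)$ into nonempty sets $Z_1,Z_2$ with no
edge between them, and put $a_i=|Z_i\cap X|$ and $b_i=|Z_i\cap Y|$.
Since $a_1+a_2=n-1$ and $b_1+b_2=n$,
$$e(G)\leq n+a_1b_1+a_2b_2
=\frac{n(n+1)}{2}+\frac{(a_1-a_2)(b_1-b_2)}{2}.$$
By (\ref{Eq-dense}) the last term is positive, so we may assume
$a_1<a_2$ and $b_1<b_2$. Let $p=\min\{a_1,b_1\}$ and
$q=\max\{a_1,b_1\}$. Then $q<\frac{n}{2}\leq t-1$, and
$$\rho_G(Z_1)\leq a_1b_1+b_1\leq pq+q\leq(t-1)p+q,$$
contrary to (\ref{Eq-rho}).
\end{proof}

It follows that $G$ has a cycle of length at least $2t$. This is clear
if $G$ is hamiltonian, and otherwise it follows from Lemmas
\ref{Lem-path} and \ref{Lem-cycle}, since $d(x)+d(y)-1\geq t$. As
$2t>n$, inequality (\ref{Eq-dense}) and Theorem \ref{Thm-lengths} give
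cycles of all even lengths from $4$ to $2t$. So $G$ is not a
counterexample. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Thm-balanced}.}
By Theorem \ref{Thm-general}, the graph $G$ has a cycle of length
$2t>n$. Since $t-1\geq\frac{n}{2}$, we also have
$e(G)>\frac{n(n+1)}{2}$. Now apply Theorem \ref{Thm-lengths}. \qed

\end{document}
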